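# Gromov hyperbolic John is stably quasihyperbolic John, and conversely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Ponnusamy proved that quasihyperbolic geodesics in a Gromov hyperbolic John space are double cone arcs. We strengthen this to a characterization: a space is John and Gromov hyperbolic if and only if, for some $\varepsilon>0$, all arcs that minimize quasihyperbolic length up to $\varepsilon$ are double cone arcs. No doubling condition is needed. A cone constant $M$ gives a hyperbolicity constant $O(M^2/\varepsilon)$, and this order is optimal. For $\varepsilon=0$ the converse fails, both for a flat surface and for a domain in Hilbert space, which answers a question of Zhou and Ponnusamy in the negative. For $\varepsilon=0$ and domains in $\mathbb R^n$, the best hyperbolicity constant lies between $(cM)^n$ and $(CM)^n\log M$.

## 1. Introduction and Main Results

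Let $X$ be a metric space, with distance written $|x-y|$. We call $X$ *minimally nice* if it is locally compact, incomplete and rectifiably connected, and its length metric induces the same topology. We write $d(x)$ for the distance from $x$ to the metric boundary, $k$ for the quasihyperbolic metric, and $\ell$ and $\ell_k$ for length and quasihyperbolic length. A curve $\gamma$ from $x$ to $y$ is a *double $M$-cone curve*, $M\ge1$, if
$$\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le M\,d(z)\qquad\text{for all }z\in\gamma .$$
The space is *$M$-John* if any two points are joined by a double $M$-cone arc. It is *quasihyperbolic $M$-John* if every quasihyperbolic geodesic is such an arc, and *$\delta$-hyperbolic* if $(X,k)$ is.

The question of when geodesics in a John space are double cone arcs goes back to Gehring, Hag and Martio [6] and to Heinonen [8]. After the work in [2, Proposition 7.12] and [13], Zhou and Ponnusamy obtained the following result. A Banach space version is in [1].

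**Theorem A** ([14, Theorem 1.3]). *A minimally nice, $a$-John, $\delta$-hyperbolic space is quasihyperbolic $M$-John with $M=M(a,\delta)$.*

Whether the converse holds for length spaces is Question 1.9 in the journal version of [14]; see the account in [7, Section 1]. Guo, Huang and Wang [7] answered it affirmatively in doubling length spaces, where they showed that quasihyperbolic John domains are inner uniform. Gao, Guo, Huang and Wang [5] gave another proof. Both arguments use the doubling condition, and their constants depend on it.

We determine what is true without doubling. Following [11], a curve from $x$ to $y$ is *$\varepsilon$-short* if its quasihyperbolic length is at most $k(x,y)+\varepsilon$.

**Definition 1.1.** Let $\varepsilon\ge0$. A space is *$\varepsilon$-quasihyperbolic $M$-John* if every $\varepsilon$-short arc is a double $M$-cone arc.

The case $\varepsilon=0$ is the quasihyperbolic John condition. Our first result turns Theorem A into an equivalence.

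**Theorem 1.2.** *For a minimally nice space $X$, the following are quantitatively equivalent.*

1. *$X$ is John and Gromov hyperbolic.*
2. *For every $\varepsilon>0$, $X$ is $\varepsilon$-quasihyperbolic John.*
3. *For some $\varepsilon>0$, $X$ is $\varepsilon$-quasihyperbolic John.*
4. *There are $\varepsilon>0$ and $A>0$ such that $k(x,y)\le A$ whenever $x,y$ are joined by an $\varepsilon$-short arc on which $d\le2\min\{d(x),d(y)\}$.*

*If $X$ is $\varepsilon$-quasihyperbolic $M$-John and $0<\varepsilon\le1$, then $X$ is $M$-John and $\delta$-hyperbolic with $\delta=5120\,M^2/\varepsilon$.*

The new implication is (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) follows easily from Theorem A, and (4) is the criterion of [14, Theorem 1.2] with short arcs in place of geodesics.

One cannot take $\varepsilon=0$ in Theorem 1.2, so the question above has a negative answer.

**Theorem 1.3.** *There is a minimally nice length space, locally isometric to the plane, which is quasihyperbolic John but not Gromov hyperbolic. There is also a domain in the Hilbert space $\ell^2$ in which any two points are joined by a quasihyperbolic geodesic, and which is quasihyperbolic John but not Gromov hyperbolic.*

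Next we consider the constants. Let $\Delta_n(M,\varepsilon)$ be the least $\delta$ such that every $\varepsilon$-quasihyperbolic $M$-John domain in $\mathbb R^n$ is $\delta$-hyperbolic. We interpret $M^2/0$ as $\infty$.

**Theorem 1.4.** *There are absolute constants $c,C,M_0>0$ such that, for all $n\ge2$, $M\ge M_0$ and $0\le\varepsilon\le1$,*
$$c\min\Big\{\frac{M^2}{\varepsilon},\,(cM)^n\Big\}\le\Delta_n(M,\varepsilon)\le C\min\Big\{\frac{M^2}{\varepsilon},\,(CM)^n\log M\Big\}.$$

Thus the order $M^2/\varepsilon$ in Theorem 1.2 is optimal, even among Euclidean domains. For exact geodesics, $\Delta_n(M,0)$ grows exponentially in $n$, and equals $M^{n+o(1)}$ as $M\to\infty$. We do not know whether the factor $\log M$ can be removed. The upper bound extends to doubling length spaces (Proposition 3.4), which gives a short proof of the hyperbolicity result of [7] with a nearly optimal constant.

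The proof of Theorem 1.2 shortens a closed curve at its point nearest the boundary. This is a form of Dehn's algorithm, whose connection with hyperbolicity is classical [3]. A related shortening argument gives a quadratic hyperbolicity bound for graphs in [4], and a criterion for graphs with a height function appears in [9]. Our use of integrals $\int w\,dg$ of Lipschitz functions as a substitute for area is borrowed from the theory of metric currents, as in [12].

Section 2 collects notation and two lemmas. Section 3 proves Theorem 1.2 and the upper bounds. Section 4 constructs the examples and completes the proofs of Theorems 1.3 and 1.4.

## 2. Preliminaries

The quasihyperbolic length of a curve is $\ell_k(\gamma)=\int_\gamma ds/d$, and $k(x,y)$ is the infimum of $\ell_k$ over curves from $x$ to $y$. If $X$ is minimally nice, then $(X,k)$ is proper and geodesic [2, Proposition 2.8]. From now on "geodesic" means quasihyperbolic geodesic, and $[x,y]_k$ denotes one. We have
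$$\Big|\log\frac{d(x)}{d(y)}\Big|\le k(x,y).\tag{2.1}$$
Subcurves of $\varepsilon$-short curves are $\varepsilon$-short.

A geodesic space is *$\delta$-hyperbolic* if each side of every geodesic triangle lies within $\delta$ of the other two. In that case, for any four points, the largest of the three sums of opposite distances exceeds the second largest by at most an absolute multiple of $\delta$ [3, Chapter III.H.1].

The first lemma is the argument of [14, Theorem 1.2].

**Lemma 2.1.** *Let $\gamma$ be a rectifiable curve and $A\ge1$. Suppose that $\ell_k(\gamma[x,y])\le A$ for every subcurve $\gamma[x,y]$ on which $d\le2\min\{d(x),d(y)\}$. Then $\gamma$ is a double $4Ae^A$-cone curve.*

*Proof.* Cut $\gamma$ at a point where $d$ is largest, and consider the part that begins at an endpoint $p$. Cut this part at the first points where $d=2^jd(p)$, $j=0,1,\dots$. The hypothesis applies to each resulting subcurve. Hence the $j$th subcurve has length at most $A2^{j+1}d(p)$, and $d\ge e^{-A}2^jd(p)$ on it. Summing the lengths proves the lemma. $\square$

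**Lemma 2.2.** *Let $\gamma$ be a double $M$-cone curve from $x$ to $y$, and let $t>0$.*

(a) *If $d\le t$ on $\gamma$, then $\ell(\gamma)\le2Mt$.*

(b) *If $d(x),d(y)\ge t$ and $\ell(\gamma)\le4Mt$, then $\ell_k(\gamma)\le6M\log(1+2M)$.*

*Proof.* For (a), apply the cone condition at the midpoint. For (b), at arclength $s$ from the nearer endpoint we have $d\ge\max\{t-s,s/M\}\ge(t+s)/(3M)$. Now integrate. $\square$

## 3. Proof of Theorem 1.2 and the upper bounds

### 3.1. Short cone arcs force hyperbolicity

In this subsection $X$ is $\varepsilon$-quasihyperbolic $M$-John with $0<\varepsilon\le1$. Put
$$r=4M,\qquad\theta=\frac{\varepsilon}{80r^2}.$$

**Lemma 3.1.** *Let $\gamma:[-r,r]\to X$ be parametrized by quasihyperbolic arclength. If $d\circ\gamma$ attains its minimum at $0$, then $\gamma$ is not $\varepsilon$-short.*

*Proof.* Suppose that it is, and write $x=\gamma(-r)$, $z=\gamma(0)$, $y=\gamma(r)$. Then
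$$r+s-\varepsilon\le k(x,\gamma(s))\le r+s\qquad(|s|\le r).$$
The image of $\gamma$ contains an arc $\beta$ from $x$ to $y$ with $\ell_k(\beta)\le\ell_k(\gamma)$, so $\beta$ is $\varepsilon$-short. Choose $z'\in\beta$ with $k(x,z')=k(x,z)$. Then $z'=\gamma(s)$ with $|s|\le\varepsilon$, and hence $d(z')\le e\,d(z)$.

Both $k(x,z')$ and $k(z',y)$ are at least $r-1\ge3M$, and $d\ge d(z)$ on $\beta$. So both subarcs of $\beta$ determined by $z'$ have length at least $3Md(z)>Md(z')$. This contradicts the cone condition. $\square$

Let $w:X\to(0,\infty)$ be such that $\log w$ is $\theta$-Lipschitz with respect to $k$, and let $g$ be $1$-Lipschitz with respect to $k$. For a rectifiable curve $\gamma$ put
$$W(\gamma)=\int_\gamma w\,ds_k,\qquad I(\gamma)=\int_\gamma w\,dg,$$
where $ds_k$ is quasihyperbolic arclength and the second integral is a Stieltjes integral.

**Lemma 3.2.** *Every closed rectifiable curve $\Gamma$ satisfies $|I(\Gamma)|\le W(\Gamma)/4$.*

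*Proof.* Choose $z\in\Gamma$ where $d$ is smallest, and put $w_0=w(z)$. Within quasihyperbolic distance $2r$ of $z$,
$$|w-w_0|\le4\theta rw_0\le w_0/5.\tag{3.1}$$
If $\ell_k(\Gamma)\le2r$, then $\int_\Gamma dg=0$ gives $|I(\Gamma)|\le w_0\ell_k(\Gamma)/5\le W(\Gamma)/4$.

Otherwise, let $\alpha$ be the subcurve of quasihyperbolic length $2r$ centered at $z$. By Lemma 3.1, there is a curve $\beta$ with the same endpoints and $\ell_k(\beta)<2r-\varepsilon$. Replacing $\alpha$ by $\beta$ gives a closed curve $\Gamma'$.

The loop formed by $\alpha$ and $\beta$ has quasihyperbolic length at most $4r$ and stays within $2r$ of $z$. Since $16\theta r^2=\varepsilon/5$, inequality (3.1) gives
$$|I(\Gamma)-I(\Gamma')|\le\frac{\varepsilon w_0}5,\qquad W(\Gamma)-W(\Gamma')\ge\varepsilon w_0-\frac{\varepsilon w_0}5 .$$
So the assertion for $\Gamma'$ implies the assertion for $\Gamma$. Each replacement reduces $\ell_k$ by more than $\varepsilon$, and induction completes the proof. $\square$

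**Proposition 3.3.** *In every triangle with $1$-short sides, each side lies within quasihyperbolic distance $\delta=4/\theta=5120M^2/\varepsilon$ of the other two.*

*Proof.* Let $\gamma$ be a side, from $x$ to $y$, and let $\sigma$ be the curve formed by the other two sides. Suppose that $k(p,\sigma)>\delta$ for some $p\in\gamma$. Take
$$w=e^{-\theta k(p,\cdot)},\qquad g=k(x,\cdot).$$
Along $\gamma$, the measure $ds_k-dg$ is nonnegative and has mass at most $1$. Hence $I(\gamma)\ge W(\gamma)-1$. Also $|I(\sigma)|\le W(\sigma)$. Lemma 3.2, applied to the triangle, therefore gives
$$3W(\gamma)\le5W(\sigma)+4.\tag{3.2}$$

The curve $\gamma$ extends a quasihyperbolic length at least $\delta$ on each side of $p$. Thus
$$W(\gamma)\ge2(1-e^{-4})/\theta>1.9/\theta .$$
On either of the other sides, the set where $k(p,\cdot)\le u$ is empty for $u\le\delta$. For $u>\delta$ it has $ds_k$-measure at most $2u+1\le3u$. Therefore
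$$W(\sigma)\le2\int_\delta^\infty3u\,\theta e^{-\theta u}\,du=30e^{-4}/\theta<0.55/\theta .$$
Since $\theta<1/2$, these estimates contradict (3.2). $\square$

This subsection uses neither local compactness nor the existence of geodesics. In particular, Proposition 3.3 also holds for proper subdomains of Banach spaces.

### 3.2. Proof of Theorem 1.2

The implication (2)$\Rightarrow$(3) is trivial. Conditions (3) and (4) are equivalent by Lemmas 2.1 and 2.2. In (3) we may assume $\varepsilon\le1$. Since geodesics are $\varepsilon$-short arcs, (3)$\Rightarrow$(1) and the last assertion of the theorem follow from Proposition 3.3.

Assume (1). By Theorem A, geodesics are double $M$-cone arcs for some $M$. Let $\gamma:[0,T]\to X$ be an $\varepsilon$-short curve from $x$ to $y$, and let $\alpha=[x,y]_k$. Parametrize both by quasihyperbolic arclength. If $T\le2\varepsilon$, then $\ell(\gamma)\le2\varepsilon e^{2\varepsilon}d(z)$ for every $z\in\gamma$, and we are done.

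Otherwise $\kappa=k(x,y)/T\in[1/2,1]$. For each $s$, the point $\alpha(\kappa s)$ lies within $\delta$ of a point $z'$ on $[x,\gamma(s)]_k$ or on $[\gamma(s),y]_k$. In the first case,
$$k(z',\gamma(s))=k(x,\gamma(s))-k(x,z')\le s-\kappa s+\delta\le\varepsilon+\delta .$$
The second case is symmetric. Hence $k(\gamma(s),\alpha(\kappa s))\le\varepsilon+2\delta$ for all $s$. Since $\ell(\gamma[0,s])=\int_0^sd(\gamma(u))\,du$, and similarly for the other subcurves, (2.1) shows that $\gamma$ is a double $2e^{2\varepsilon+4\delta}M$-cone curve. This proves (2). $\square$

### 3.3. Exact geodesics in doubling spaces

Let $n\ge1$, and consider two conditions on $X$.

- **(L)** If $|x-y|<d(x)$, then the length distance from $x$ to $y$ equals $|x-y|$.
- **(P)** For $0<a\le b$, a closed ball of radius $b$ contains at most $(3b/a)^n$ points at mutual distance at least $a$.

Both hold for domains in $\mathbb R^n$. They also hold in doubling length spaces, with $n$ depending only on the doubling constant.

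**Proposition 3.4.** *A minimally nice, quasihyperbolic $M$-John space satisfying (L) and (P) is $2B$-hyperbolic, where $B=120(228M)^n\log(1+2M)$.*

The main step is the following lemma.

**Lemma 3.5.** *Under these hypotheses, suppose that $d(p),d(q)\ge t$ and that $p,q$ are joined by a curve $\sigma$ with $\ell(\sigma)\le8Mt$. Then $k(p,q)\le B$.*

*Proof.* Put $R=6M\log(1+2M)$. Call a geodesic *$s$-admissible* if it has quasihyperbolic length at most $3R$, contains a point where $d\le s$, and satisfies
$$\operatorname{dist}(w,\sigma)\le8Ms+Md(w)$$
at each of its points $w$. Here the distance is taken in the original metric. An $s$-admissible geodesic is also $2s$-admissible.

An *$s$-chain* is a finite sequence from $p$ to $q$ with these properties:

- each point $z$ has $d(z)\ge s$, and lies on $\sigma$ or on an $s$-admissible geodesic;
- consecutive points $z,y$ satisfy $k(z,y)\le R$ and $1/2\le d(z)/d(y)\le2$.

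For large $m$, a fine subdivision of $\sigma$ is a $2^{-m}t$-chain. We show that an $s$-chain yields a $2s$-chain whenever $2s\le t$.

For a point $z$ of the chain, put $z^*=z$ if $d(z)\ge2s$. Otherwise let $z^*$ be the first point of $[z,p]_k$ where $d=2s$. By Lemma 2.2,
$$|z-z^*|\le4Ms,\qquad k(z,z^*)\le R .$$
Keep every consecutive pair whose two points both have $d\ge2s$. For any other consecutive pair $z,y$, we have $d(z),d(y)<4s$. Hence $z^*$ and $y^*$ lie within $16Ms$ of $\sigma$. By the cone condition, $\alpha=[z^*,y^*]_k$ is $2s$-admissible.

Each component of $\alpha\cap\{d<2s\}$ has $d=2s$ at both ends, and has quasihyperbolic length at most $R$ by Lemma 2.2. We can therefore pass from $z^*$ to $y^*$ through finitely many points of $\alpha\cap\{d\ge2s\}$, where each step either has quasihyperbolic length at most $\log2$ or jumps over one such component. These sequences together form a $2s$-chain. By induction, a $t$-chain exists.

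Each point of the $t$-chain is within quasihyperbolic distance $3R$ of
$$E=\{v: d(v)\ge t,\ |v-p|\le17Mt\}.$$
Indeed, a chain point on $\sigma$ belongs to $E$. A chain point on a $t$-admissible geodesic shares that geodesic with a point where $d=t$, and this point belongs to $E$. Thus $p$ and $q$ are joined by a sequence in $E$ with quasihyperbolic steps at most $7R$.

Let $K=k(p,q)$. We may assume $K>2R$. For each integer $0\le j\le K/(20R)$, choose $v_j\in E$ with
$$20Rj\le k(p,v_j)\le20Rj+7R .$$
One of $p,q$ is at quasihyperbolic distance more than $R$ from $v_j$. By Lemma 2.2(b), a geodesic from $v_j$ to that point has length more than $4Mt$. On it, mark the points at arclength $(M+i)t$ from $v_j$, for $i=0,\dots,\lfloor M\rfloor$. The cone condition gives $d\ge t$ at the marked points. They lie within quasihyperbolic distance $R$ of $v_j$, by Lemma 2.2(b), and within distance $19Mt$ of $p$.

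Suppose that two marked points satisfy $|w-w'|<t/4$. By (L),
$$k(w,w')\le\frac{t}{3d(w)}\le\frac13 .$$
They must then come from the same $j$. The geodesic subarc between them has length at most $e^{1/3}t/3<t$, which is impossible. So the marked points are $t/4$-separated, and (P) gives
$$\frac{MK}{20R}\le(228M)^n .$$
This is $K\le B$. $\square$

*Proof of Proposition 3.4.* Let $p\in[x,y]_k$, put $t=d(p)$, and let $\sigma=[x,z]_k\cup[z,y]_k$. By symmetry we may assume that the subarc from $x$ to $p$ has length at most $Mt$.

Suppose first that $d\ge t$ somewhere on $\sigma$, and let $q$ be the first such point from $x$. Lemma 2.2(a) gives $\ell(\sigma[x,q])\le4Mt$. Hence $k(p,q)\le B$ by Lemma 3.5.

Otherwise, let $t'=\max_\sigma d=d(q)<t$, so that $\ell(\sigma)\le4Mt'$. Let $p_1,p_2$ be the first and last points of $[x,y]_k$ where $d=t'$. The subarcs from $x$ to $p_1$ and from $p_2$ to $y$ have length at most $2Mt'$ each. Lemma 3.5 gives $k(p_1,p_2)\le B$ and $k(p_1,q)\le B$. Since $p$ lies between $p_1$ and $p_2$, we get $k(p,q)\le2B$. $\square$

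## 4. Proofs of Theorems 1.3 and 1.4

In this section $c$ and $C$ denote positive absolute constants, which may change from line to line. The parameter $L$ is larger than a suitable absolute constant.

### 4.1. A family of domains

The examples consist of thin cones joined by short rungs in a brick-wall pattern. The rungs are placed so that, in passing a brick, the route farther from the origin is slightly shorter.

Put $\rho=1/L$ and $h=100\rho$. Let $10\le N\le\infty$, and let $\xi_i$, $1\le i\le N$, be unit vectors in a real Hilbert space with
$$|\xi_i-\xi_{i+1}|=h,\qquad|\xi_i-\xi_m|\ge h\quad(i\ne m).\tag{4.1}$$
Let $0\le\varepsilon\le1$, and let $u_i\in[3/4,5/4]$, $2\le i\le N-1$, satisfy
$$2L(u_{i+1}-u_i)>\varepsilon.\tag{4.2}$$
Put $\tau_1=0$ and $\tau_i=\tau_{i-1}+u_i$. For each pair of integers $Q=(i,j)$ with $1\le i\le N-1$ and $j\equiv i\pmod2$, put $s_Q=\exp(\tau_i+j-i)$. Define the *cones* and *rungs*
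$$T_i=\bigcup_{s>0}B(s\xi_i,\rho s),\qquad R_Q=\bigcup_{v\in[s_Q\xi_i,\,s_Q\xi_{i+1}]}B(v,\rho s_Q).$$
We call these convex sets *pieces*, and say that $R_Q$ is *attached* to $T_i$ and $T_{i+1}$. Let $D$ be the union of all pieces.

**Proposition 4.1.** *Every $\varepsilon$-short curve in $D$ is a double $CL$-cone curve. If $D$ is $\delta$-hyperbolic, then $N<\infty$ and $\delta\ge cLN$.*

We first describe the geometry of $D$. Take two segments $[\xi_i,\xi_{i+1}]$ and $[\xi_m,\xi_{m+1}]$ with no common endpoint, and points on them with parameters $s,t\in[0,1]$. By (4.1), their squared distance is at least
$$h^2-s(1-s)h^2-t(1-t)h^2\ge h^2/2 .$$
The same bound holds if a segment is replaced by a single vector $\xi_m$ not belonging to the other segment. Rungs attached to a common cone have scales differing by a factor of at least $e^{3/4}$. Consequently, a point $v$ on the axis of one piece is at distance at least $60\rho|v|$ from the axis of any other piece, unless one piece is attached to the other. This gives:

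**(G)** For $x\in D$, the ball $B(x,20\rho|x|)$ meets either one piece, or exactly a cone and a rung attached to it.

The axes of a cone and an attached rung are almost perpendicular, so these two pieces cannot cover $B(x,4\rho|x|)$. Thus $d(x)\le4\rho|x|$. On the axes we have $d(v)\ge\rho|v|$.

For $Q=(i,j)$, the *station* $S_Q$ consists of $R_Q$ and the sets
$$\{x\in T_m:|\log(\langle x,\xi_m\rangle/s_Q)|\le20\rho\},\qquad m=i,i+1 .$$
Let $O_Q$ be the center of $R_Q$. The rest of $D$ is a disjoint union of truncated cones, which we call *corridors*. Each corridor joins two stations $S_P,S_Q$, and its *height* is $\lambda=|\log(s_P/s_Q)|$. The corridors are as follows.

- For $2\le i\le N-1$, those in $T_i$ lead up from $(i-1,j)$ to $(i,j+1)$ with height $u_i$, or down from $(i-1,j)$ to $(i,j-1)$ with height $2-u_i$.
- Those in $T_1$, and in $T_N$ if $N<\infty$, change $j$ by $2$, keep the first index fixed, and have height $2$.

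No two corridors join the same pair of stations. In a corridor of $T_i$, the function $d$ is the distance to $\partial T_i$. Hence $d(x)\le\rho\langle x,\xi_i\rangle$ there, with equality on the axis. For a corridor of height $\lambda$ joining $S_P$ and $S_Q$, it follows that
$$\ell_k(\text{any traversal})\ge L\lambda-40,\qquad k(O_P,O_Q)\le L\lambda+100.\tag{4.3}$$

### 4.2. Local estimates

**Lemma 4.2.** (a) *If $x,y\in D$ and $|x-y|\le3\rho|x|$, then*
$$k(x,y)\le C\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big)+1 .$$
(b) *There is an absolute constant $C_0$ such that every $1$-short curve $\gamma$ from $x$ to $y$ satisfies*
$$\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y]),\rho|z|\}\le C_0d(z)\qquad(z\in\gamma).$$

*Proof.* (a) Put $b=\rho|x|/2$. By (G), the pieces meeting $B(x,20\rho|x|)$ contain a common ball $B(v,b)$ with $|v-x|\le Cb$. They also cover $B(x,d(x))$ and $B(y,d(y))$. By convexity, $x_t=(1-t)x+tv$ satisfies
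$$d(x_t)\ge(1-t)d(x)+tb\ge c\,(d(x)+tb)\qquad(0\le t\le1),$$
and the same holds for $y_t=(1-t)y+tv$. Hence $k(x,x_t)\le C\log(1+tb/d(x))$, and likewise for $y$.

Take $t=\min\{1,2|x-y|/b\}$. Then either $x_t=y_t$ or $|x_t-y_t|\le d(x_t)/2$. In both cases $k(x_t,y_t)\le1$, and (a) follows.

(b) Let $m$ be the minimum on the left, and let $\gamma'$ be the subcurve of length $2m$ with midpoint $z$. Part (a) applies to any two points of $\gamma'$. Suppose that $d\le2t$ on a subcurve $\sigma$ of $\gamma'$, where $t$ is the smaller value of $d$ at its endpoints. Then
$$\frac{\ell(\sigma)}{2t}\le\ell_k(\sigma)\le C\log\Big(1+\frac{\ell(\sigma)}t\Big)+2,$$
so $\ell_k(\sigma)\le C$. Now apply Lemma 2.1 to $\gamma'$. $\square$

Call $z$ *thick* if $\rho|z|\le2C_0d(z)$. By Lemma 4.2(a), a thick point is within quasihyperbolic distance $C$ of the axis of a piece containing it. Thus
$$k(z,O_Q)\le C\quad\text{for thick }z\in S_Q,\tag{4.4}$$
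and $k(z,O_Q)\le CL$ for thick $z$ in a corridor adjoining $S_Q$.

The saving in (4.2) can be arbitrarily small, so we also need exact distances. The *gates* are the points $O_Q$, and the points $s_Qe^{\pm30\rho}\xi_m$ for $Q=(i,j)$ and $m=i,i+1$. The *neck* of a gate $O$ is the part of its piece whose axial coordinate differs from that of $O$ by at most $2d(O)$.

**Lemma 4.3.** *If a curve $\gamma$ from $x$ to $y$ successively crosses the necks of $O_1,\dots,O_m$ from end to end, then*
$$\ell_k(\gamma)\ge k(x,O_1)+k(O_1,O_2)+\dots+k(O_m,y).$$

*Proof.* It suffices to find, on each crossing of the neck of a gate $O$, points $p,q$ with $\ell_k(\gamma[p,q])\ge k(p,O)+k(O,q)$.

Put $b=d(O)$. Let $s$ be the axial coordinate measured from $O$, and let $t$ be the distance from the axis. In the neck,
$$d=b+s\sin\omega-t\cos\omega,$$
where $\omega=0$ for a rung and $\sin\omega=\rho$ for a cone. The right side is the distance from $(s,t)$ to the boundary of the half-plane $\Pi$ on which it is positive. The map to $(s,t)$ is $1$-Lipschitz. So the quasihyperbolic length of a curve in the neck is at least the hyperbolic length of its image in $\Pi$.

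Consider the semicircle in $\Pi$ with center $(0,b/\cos\omega)\in\partial\Pi$ passing through the origin. It is a hyperbolic geodesic contained in $\{t\ge0,\ |s|<2b\}$. Each of its two halves, running from the origin to $\partial\Pi$, separates the ends of $\Pi\cap\{t\ge0,\ |s|\le2b\}$. Hence the image of the crossing meets one half and afterwards the other. Let $p,q$ be corresponding points of $\gamma$.

Then $\ell_k(\gamma[p,q])$ is at least the hyperbolic length of the circular arc between their images. Place the two parts of this arc in the half-planes bounded by the axis that contain $p$ and $q$, respectively. This gives a curve from $p$ through $O$ to $q$ whose quasihyperbolic length is exactly that hyperbolic length. $\square$

**Lemma 4.4.** *There is a number $J$, independent of $P$ and $Q$, such that $k(O_P,O_Q)=L\lambda+J$ whenever $S_P$ and $S_Q$ are joined by a corridor of height $\lambda\le5/4$.*

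*Proof.* Assume $s_P<s_Q$. Let $O',O''$ be the gates of the corridor near $S_P$ and $S_Q$, respectively. Any route avoiding a traversal of this corridor traverses at least two others, at a cost of at least $3L/2-80$. By (4.3), nearly minimizing curves therefore traverse this corridor. Lemma 4.3 gives
$$k(O_P,O_Q)=k(O_P,O')+k(O',O'')+k(O'',O_Q).$$
The same comparison of routes shows that $k(O',O'')=L(\lambda-60\rho)$.

The other two terms are at most $80$. Each is therefore determined by one rung and the nearby parts of its two cones. By (4.1), all these configurations are similar, and the similarities may interchange the two cones. So neither term depends on the corridor. $\square$

### 4.3. Proof of Proposition 4.1

Let $\gamma$ be $\varepsilon$-short, with endpoints $x,y$. By Lemma 4.2(b), the cone condition follows once we prove
$$\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le C|z|\qquad(z\in\gamma).\tag{4.5}$$

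*Step 1: reduction to thick curves.* Remove from $\gamma$ an initial subcurve of length $\rho|x|$ and a terminal subcurve of length $\rho|y|$. Inequality (4.5) is clear on the removed parts. For a remaining point $z$,
$$\ell(\gamma[x,z])\ge\max\{\rho|x|,|z|-|x|\}\ge\rho|z|/2,$$
and similarly at the other end. So $z$ is thick by Lemma 4.2(b).

Moreover, (4.5) for the remaining curve implies (4.5) for $\gamma$. Indeed, if the remaining curve has length at most $C|z|$ from its initial point to $z$, then $|x|\le C|z|$, and likewise for $y$. We may thus assume that every point of $\gamma$ is thick.

*Step 2: there are no interior valleys.* Let $Q_0,\dots,Q_p$ label the stations successively met by $\gamma$, with consecutive repetitions omitted. By (4.3) and (4.4), we have $Q_{m-1}\ne Q_{m+1}$. We claim that no $m$ with $2\le m\le p-2$ satisfies
$$s_{Q_m}<\min\{s_{Q_{m-1}},s_{Q_{m+1}}\}.$$

Suppose otherwise. Write $Q=Q_m=(i,j)$, $P=Q_{m-1}$, $P'=Q_{m+1}$ and $Q^+=(i,j+2)$. Exactly two corridors lead up from $Q$. After reversing $\gamma$ if necessary, it descends from $P$ along $T_i$ and ascends to $P'$ along $T_{i+1}$.

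If $i=1$, then $P=Q^+$. If $i>1$ and $\gamma$ arrives at $P$ along $T_i$, then $Q_{m-2}=Q^+$. In either case, $\gamma$ travels from $Q^+$ to $P'$ through at most three corridors of total height at least $2+3/4$. But $Q^+$ and $P'$ either coincide or are joined by a corridor of height at most $5/4$. For large $L$, this contradicts (4.3), (4.4) and the shortness of $\gamma$. The same argument applies on the other side of $Q$.

Hence $2\le i\le N-2$, $P=(i-1,j+1)$ and $P'=(i+1,j+1)$. Furthermore, $\gamma$ arrives at $P$ along $T_{i-1}$ and leaves $P'$ along $T_{i+2}$. It therefore crosses the necks of $O_P,O_Q,O_{P'}$ in this order. By Lemma 4.4,
$$k(O_P,O_Q)+k(O_Q,O_{P'})=L(2-u_i+u_{i+1})+2J,$$
$$k(O_P,O_{Q^+})+k(O_{Q^+},O_{P'})=L(u_i+2-u_{i+1})+2J .$$
Lemma 4.3 and (4.2) now give
$$\ell_k(\gamma)\ge k(x,y)+2L(u_{i+1}-u_i)>k(x,y)+\varepsilon,$$
a contradiction. This proves the claim.

*Step 3: the cone condition.* By Step 2, the numbers $s_{Q_1},\dots,s_{Q_{p-1}}$ first increase and then decrease, where either phase may be empty. Each step changes them by a factor of at least $e^{3/4}$. The numbers $s_{Q_0}$ and $s_{Q_p}$ are comparable to their neighbors.

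Cut $\gamma$ at its arrivals at $Q_1,\dots,Q_p$. Apart from its final point, the $m$th part lies in $S_{Q_m}$ and the adjoining corridors, so $|z|$ is comparable to $s_{Q_m}$ on it. Its endpoints are thick, so its quasihyperbolic length is at most $CL$. Since $d(z)\le4\rho|z|$, its length is at most $Cs_{Q_m}$. Summing a geometric series from the appropriate end gives (4.5). If $\gamma$ meets no station, it lies in one corridor, and the estimate for a single part applies.

*Step 4: the hyperbolicity constant.* Let $\nu\ge1$ be an integer with $2\nu+1\le N-1$. Let $a_\pm$ and $b_\pm$ be the centers of the rungs labelled $(\nu+1\pm\nu,1)$ and $(\nu+1,1\pm\nu)$, respectively. By (4.3), traversing a corridor costs at least $0.7L$ times the larger change in the two indices. Hence
$$k(a_-,a_+)+k(b_-,b_+)\ge2.8L\nu .$$
Each $a_\pm$ is joined to each $b_\pm$ through $\nu$ corridors of height at most $5/4$. So these four distances are at most $1.3L\nu$ each. The four-point condition gives $\delta\ge cL\nu$. Taking $\nu$ as large as possible completes the proof. $\square$

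### 4.4. Proof of Theorem 1.3

Fix $L$, and take $N=\infty$, $\varepsilon=0$ and $u_i=5/4-1/(2i)$.

*The surface.* Carry out the construction on the universal cover of the punctured plane with its flat metric. Place $\xi_i$ at modulus $1$ and argument $i\varphi$, where $2\sin(\varphi/2)=h$. The proof of Proposition 4.1 uses only the modulus $|z|$, the separation of the pieces, and Euclidean geometry near one piece or an attached pair. It therefore applies unchanged. Give $D$ its inner metric, which changes none of $d$, $\ell$ and $k$. The result is a minimally nice, locally flat length space that is quasihyperbolic John and not Gromov hyperbolic.

*The Hilbert domain.* Let $e_0,e_1,\dots$ be an orthonormal basis of $\ell^2$, and put
$$\xi_i=\sqrt{1-h^2/2}\;e_0+\frac h{\sqrt2}\,e_i .$$
Then (4.1) holds, and Proposition 4.1 applies. It remains to show that any $x,y\in D$ are joined by a geodesic.

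By (4.3), all $1$-short curves from $x$ to $y$ lie in the union $D'$ of the first $m$ cones and the rungs between them, for some $m$. After increasing $m$, the boundary distances of $D$ and $D'$ agree along these curves. Thus $k_{D'}(x,y)=k_D(x,y)$.

Let $\pi$ be the orthogonal projection onto $H'=\operatorname{span}\{x,y,\xi_1,\dots,\xi_m\}$. Since $D'$ is a union of balls centered in $H'$, its sections orthogonal to $H'$ are balls centered on $H'$. It follows that $d_{D'}(\pi z)\ge d_{D'}(z)$. So $\pi$ does not increase quasihyperbolic length in $D'$, and we may minimize within the finite-dimensional space $H'$. There a minimizer exists by the Arzelà–Ascoli theorem. Since $d_D\ge d_{D'}$, it is also a geodesic of $D$. $\square$

### 4.5. Proof of Theorem 1.4

We need long sequences satisfying (4.1) in $\mathbb R^n$.

**Lemma 4.5.** *There is an absolute constant $c>0$ such that, for $n\ge2$ and $0<h\le c$, there are at least $(c/h)^{n-1}$ unit vectors in $\mathbb R^n$ satisfying (4.1).*

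*Proof.* Put $m=n-1$. It suffices to find a path in the unit ball of $\mathbb R^m$ made of consecutive subpaths $\Gamma_1,\dots,\Gamma_K$ with
$$K-1\ge(c/h)^m,\qquad\operatorname{dist}(\Gamma_l,\Gamma_{l'})>h\quad(|l-l'|\ge2).$$
Indeed, lift the path to the upper hemisphere, which does not decrease distances. Let $\xi_1$ be its initial point, and let $\xi_{i+1}$ be its last point at distance $h$ from $\xi_i$. Each step advances by at most one subpath, and the process continues until $\Gamma_{K-1}$ is reached. The resulting points, of which there are at least $K-1$, satisfy (4.1).

For $m\le3$, use the edges of a serpentine path through the grid of mesh $2h$ in a cube of side $1$.

For $m\ge4$, rescale so that the required separation is $1$ and the ball has radius $1/h$. Let $A$ be a large absolute constant. A maximal $A$-separated set $V$ in the ball of radius $1/(2h)$ has at least $(2Ah)^{-m}$ points. Joining points of $V$ at distance at most $2A$ gives a connected graph. The cube of a finite connected graph has a Hamiltonian path [10]. We can therefore order $V$ as $v_1,\dots,v_{K+1}$ with $|v_{l+1}-v_l|\le6A$.

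We choose $w_l\in B(v_l,A)$ inductively so that $\Gamma_l=[v_l,w_l]\cup[w_l,v_{l+1}]$ satisfies
$$\operatorname{dist}(\Gamma_l,v_{l'})>\sqrt A\quad(l'\ne l,l+1),\qquad\operatorname{dist}(\Gamma_l,\Gamma_{l'})>1\quad(l'\le l-2).$$
Only indices with $|v_{l'}-v_l|\le13A$ matter, and there are at most $27^m$ of them.

Let $v\in\{v_l,v_{l+1}\}$, so that $|w_l-v|\le7A$. Each point to be avoided is at distance at least $A$ from $v$. By induction, each segment to be avoided is at distance more than $\sqrt A$ from $v$. By similar triangles, if $[v,w_l]$ violates one of the conditions, then $w_l$ lies within $14\sqrt A$ of a two-dimensional plane containing $v$ and the offending point or segment.

There are at most $6\cdot27^m$ such planes. For each of them, the excluded part of $B(v_l,A)$ is covered by $CA$ balls of radius $15\sqrt A$. The excluded fraction of the volume is therefore at most $CA(405/\sqrt A)^m$. This is less than $1$ for all $m\ge4$ once $A$ is large, so $w_l$ can be chosen. For small $h$, the path lies in the ball of radius $1/h$ and has the required number of subpaths. $\square$

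The upper bound in Theorem 1.4 follows from Theorem 1.2 and Proposition 3.4.

For the lower bound, let $C_1$ be the constant in the cone estimate of Proposition 4.1, and put $L=M/C_1$. By Lemma 4.5, there is an absolute $c_1>0$ such that (4.1) can be realized in $\mathbb R^n$ with
$$N=\Big\lfloor\min\Big\{\frac L{2\varepsilon},\,(c_1L)^{n-1}\Big\}\Big\rfloor .$$
If $M_0$ is large, then $L$ is large enough for the construction and $N\ge10$. Take $u_i=3/4+i/(2N)$. Then $2L(u_{i+1}-u_i)=L/N>\varepsilon$, so (4.2) holds. By Proposition 4.1, the domain $D\subset\mathbb R^n$ is $\varepsilon$-quasihyperbolic $M$-John, and its hyperbolicity constant is at least
$$cLN\ge c\min\{M^2/\varepsilon,(cM)^n\}.\qquad\square$$
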